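\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[SOC via a shrinking barrier]{Self-organized criticality in finite time
via a shrinking barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Barbu, Blanchard, Da Prato and
R\"ockner that a singular diffusion in 1-D with multiplicative noise reaches
its critical state in finite time with high probability. The energy is compared
with one deterministic curve which vanishes at a prescribed time. No It\^o
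formula for the norm is needed, only the product rule for real semimartingales.
The original bound on the probability of survival is replaced by its square.
\end{abstract}

\maketitle

\section{Introduction}

A system shows self-organized criticality (SOC) if its own dynamics drives it
to a critical state, with no parameter being tuned. The basic examples are the
sand pile models of Bak, Tang and Wiesenfeld \cite{BTW} and of Zhang
\cite{Zhang}. B\'antay and J\'anosi \cite{BJ} described such models by singular
diffusions and observed the approach to the critical density numerically.
Barbu, Blanchard, Da Prato and R\"ockner \cite[Theorem~6]{BBDR} (see also
\cite{BDR09}) proved that in 1-D, under multiplicative noise, the critical
density is reached by time $t$ with a probability that has an explicit lower
bound, and that it is never left afterwards.

Let $z$ be the $H^{-1}$-distance from the solution to the critical state. The
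equation gives direct information on $z^2$, and the known proofs convert it
into information on $z$. In \cite{BBDR} this is done by applying It\^o's
formula to $(z^2+\varepsilon^2)^{1/2}$ and letting $\varepsilon\to0$ in the
drift and in the stochastic integral. That the critical state is absorbing is
shown there by a transformation to a random PDE, which was replaced in
\cite{BDR12} by a supermartingale argument; see also \cite[Section~3.7]{book}.
The shortest proof known to us is contained in the work of R\"ockner and Wang
\cite[Theorem~2.1]{RW}. They apply It\^o's formula to the square root of $z^2$
before the extinction time. The resulting martingale term contains the factor
$1/z$ and is localized. This bounds a moment of the extinction time, and the
tail estimate follows by Markov's inequality. The later papers \cite{Turra,HLL}
on related equations also work with fractional powers of $z^2$. Extinction with
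probability one, which is not our subject, is proved in \cite{RW} for the Zhang
model with small noise and in \cite{Gess} for the Bak--Tang--Wiesenfeld model.

Our aim is to show that the passage from $z^2$ to $z$ can be left out. To see
the idea, ignore the martingale term, so that the energy inequality reads
$(z^2)'\le 2Cz^2-2cz$. Let $r$ be the solution of $r'=Cr-c$ which vanishes at
time $t$. Then $z^2/r^2$ does not increase as long as $z<r$, and a path that
stays below $r$ is forced to zero at time $t$. Since $r$ is deterministic,
division by $r^2$ produces no It\^o correction, and so the monotonicity
survives in the mean when the noise is restored. Hence $z$ meets $r$ before
time $t$ with probability at most $z(0)^2/r(0)^2$. The bound in \cite{BBDR} is
$z(0)/r(0)$, so the shorter argument also gives more.

We take two ideas from the papers above and prove both in full: the derivation
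of the energy identity coordinate by coordinate \cite{BDR09,RW}, and the
supermartingale proof of absorption (\cite{BDR12}, \cite[Remark~2.1]{RW}).
Bounding an exit probability by stopping a Lyapunov function is classical
\cite{Kushner}; see e.g.\ \cite{GBS} for time-dependent functions. Weights that
blow up at a prescribed time are also used in control theory \cite{SWHK}. Our
contribution is the use of $z^2/r^2$ in the extinction problem and the
resulting squared bound, neither of which we have seen elsewhere.

We now fix the setting. Let $\OO=(0,\pi)$ and $e_k(\xi)=\sqrt{2/\pi}\,\sin k\xi$.
Let $\beta_1,\dots,\beta_N$ be independent standard Brownian motions with
respect to a filtration satisfying the usual conditions on
$(\Omega,\mathcal F,\PP)$, and let $\mu_1,\dots,\mu_N,x_c\in\mathbb R$. The
equation is
\begin{equation}\label{spde}
\left\{\begin{array}{l}
\displaystyle dX(t)-\Delta\Psi(X(t)-x_c)\,dt\ni
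 \sum_{k=1}^N\mu_ke_k\,(X(t)-x_c)\,d\beta_k(t)\quad\text{in }\OO,\\[3mm]
\Psi(X(t)-x_c)\ni0\quad\text{on }\partial\OO,\qquad X(0)=x.
\end{array}\right.
\end{equation}
Only one property of the graph $\Psi:\mathbb R\to2^{\mathbb R}$ is needed.

\begin{Hypothesis}\label{hyp}
There is $\rho>0$ such that $ab\ge\rho|a|$ for all $a\in\mathbb R$ and
$b\in\Psi(a)$.
\end{Hypothesis}

This covers the case treated in \cite{BBDR}, namely
$\Psi=\rho\,\mathrm{sign}+\widetilde\Psi$, where $\widetilde\Psi$ is Lipschitz,
$\widetilde\Psi'\ge\delta>0$ away from the origin, and $\widetilde\Psi(0)=0$.
The last condition is used tacitly in \cite{BBDR}, and the result is false
without it; see Remark~\ref{normalization}.

We write $|\cdot|_p$ for the norm of $L^p(\OO)$, and
$\langle\cdot,\cdot\rangle_2$ for the scalar product of $L^2(\OO)$ and the
associated duality. For $v$ in $H=H^{-1}(\OO)$ we put
$v_j=\langle v,e_j\rangle_2$, so that
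\[
|v|_{-1}=\Big(\sum_{j\ge1}j^{-2}v_j^2\Big)^{1/2}
=\sup\big\{\langle v,\varphi\rangle_2:\ \varphi\in H^1_0(\OO),\
|\varphi'|_2\le1\big\}.
\]
The constants are those of \cite{BBDR}:
\[
\gamma=\inf_{0\ne v\in L^1(\OO)}\frac{|v|_1}{|v|_{-1}},\qquad
C_N=\frac\pi4\sum_{k=1}^N(1+k)^2\mu_k^2 .
\]
Here $\gamma>0$, because $|\varphi|_\infty\le\sqrt\pi\,|\varphi'|_2$ on
$H^1_0(\OO)$. Moreover, Poincar\'e's inequality $|\varphi|_2\le|\varphi'|_2$
gives $|(e_k\varphi)'|_2\le\sqrt{2/\pi}\,(1+k)|\varphi'|_2$, and so by duality
\begin{equation}\label{noise}
\sum_{k=1}^N\mu_k^2|e_kv|_{-1}^2
\le\frac2\pi\sum_{k=1}^N(1+k)^2\mu_k^2\,|v|_{-1}^2
\le2C_N|v|_{-1}^2,\qquad v\in H.
\end{equation}
Throughout we abbreviate
\[
u(t)=X(t)-x_c,\qquad z(t)=|u(t)|_{-1}.
\]

\section{Solutions and the energy inequality}

\begin{Definition}\label{def}
A solution to \eqref{spde} is a continuous adapted $H$-valued process $X$ with
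$X(0)=x\in H$ and the following property. For every $T>0$ we have
$u\in L^2(\Omega\times(0,T)\times\OO)$, and there is $\eta$ in the same space
such that $\eta\in\Psi(u)$ a.e.\ and, $\PP$-a.s., for all $j\ge1$ and $t\le T$,
\begin{equation}\label{weak}
u_j(t)=u_j(0)-j^2\int_0^t\eta_j\,ds+m_j(t),\qquad
m_j(t):=\sum_{k=1}^N\mu_k\int_0^t(e_ku)_j\,d\beta_k .
\end{equation}
\end{Definition}

Our results hold for every such solution, in particular for the one considered
in \cite{BBDR} (see Remark~\ref{class}). Their proofs use no existence,
uniqueness or regularity theory.

\begin{Proposition}\label{energy}
Let $X$ be a solution and let $w\in C^1([0,T])$ be positive and deterministic.
Under Hypothesis~\ref{hyp}, for all stopping times $S_1\le S_2\le T$,
\begin{equation}\label{ineq}
\E\big[(wz^2)(S_2)\big]-\E\big[(wz^2)(S_1)\big]
\le\E\int_{S_1}^{S_2}\big((w'+2C_Nw)z^2-2\rho\gamma\,wz\big)\,ds,
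\end{equation}
and all three expectations are finite.
\end{Proposition}

\begin{proof}
By \eqref{weak} and the product rule,
\[
d(wu_j^2)=\Big(w'u_j^2-2j^2w\,\eta_ju_j+w\sum_{k=1}^N\mu_k^2(e_ku)_j^2\Big)ds
+2wu_j\,dm_j .
\]
We have $\E\langle m_j\rangle_T<\infty$, so $\E\sup_{[0,T]}u_j^2<\infty$ by
\eqref{weak} and Doob's inequality. Thus
$\langle m_j\rangle_T^{1/2}\sup_{[0,T]}|u_j|$ is integrable, and
$\int wu_j\,dm_j$ is a martingale by the Burkholder--Davis--Gundy inequality.
Integrate up to a stopping time $S\le T$, take expectations, divide by $j^2$
and sum over $j$. By Parseval's identity,
\begin{equation}\label{identity}
\begin{split}
\E\big[(wz^2)(S)\big]&=(wz^2)(0)\\
&\quad+\E\int_0^S\Big(w'z^2-2w\langle\eta,u\rangle_2
+w\sum_{k=1}^N\mu_k^2|e_ku|_{-1}^2\Big)ds .
\end{split}
\end{equation}
The summation is justified on the left by monotone convergence, and on the
right because the partial sums are dominated by a multiple of
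$|u|_2^2+|\eta|_2^2$. Now subtract \eqref{identity} for $S_1$ from
\eqref{identity} for $S_2$, and use \eqref{noise} together with
$\langle\eta,u\rangle_2\ge\rho|u|_1\ge\rho\gamma z$.
\end{proof}

\begin{Remark}\label{class}
The definition in \cite{BBDR} has $L^p$, for some $p\ge1$, in place of $L^2$,
but the solution constructed there satisfies Definition~\ref{def}. Indeed, it
is obtained as the limit in $L^2(\Omega;C([0,T];H))$ of square integrable
solutions $u^\lambda$ of equations with Lipschitz nonlinearities satisfying
$a\Psi_\lambda(a)\ge\delta a^2$. Identity \eqref{identity} does not depend on
Hypothesis~\ref{hyp}, and with $w(s)=e^{-2C_Ns}$ it gives
$2\delta\,\E\int_0^Tw\,|u^\lambda|_2^2\,ds\le|x-x_c|_{-1}^2$. So the limit $u$
is square integrable, and so is $\eta$, since $\Psi$ grows linearly there.
\end{Remark}

\section{Reaching the critical state in finite time}

From now on Hypothesis~\ref{hyp} is in force, $X$ is a solution to
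\eqref{spde}, and
\[
\tau_c=\inf\{t\ge0:\ |X(t)-x_c|_{-1}=0\}.
\]
We use the conventions $\inf\emptyset=\infty$ and $\sup\emptyset=0$. Absorption
and extinction both follow from \eqref{ineq}, by two choices of $w$.

\begin{Proposition}\label{absorb}
Almost surely, $X(t)=x_c$ for all $t\ge\tau_c$.
\end{Proposition}

\begin{proof}
Take $w(s)=e^{-2C_Ns}$, $S_1=\tau_c\wedge t$ and $S_2=t$ in \eqref{ineq}. The
right side is nonpositive, and the left side equals
$w(t)\,\E[z(t)^21_{\{\tau_c\le t\}}]$. Hence $z(t)=0$ a.s.\ on
$\{\tau_c\le t\}$. Apply this to all rational $t$ and use the continuity of
$z$.
\end{proof}

\begin{Theorem}\label{main}
Almost surely $\tau_c=\sup\{t\ge0:\ |X(t)-x_c|_{-1}>0\}$. For every $t>0$,
\begin{equation}\label{square}
\PP(\tau_c>t)\le
\bigg(\frac{|x-x_c|_{-1}}{\rho\gamma\int_0^te^{-C_Ns}\,ds}\bigg)^{2},
\end{equation}
and in particular
\begin{equation}\label{original}
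\PP(\tau_c\le t)\ge1-\frac{|x-x_c|_{-1}}{\rho\gamma\int_0^te^{-C_Ns}\,ds}.
\end{equation}
\end{Theorem}

\begin{proof}
The first assertion is Proposition~\ref{absorb}. Fix $t>0$ and set
\[
r(s)=\rho\gamma\int_0^{t-s}e^{-C_N\ell}\,d\ell,\qquad
\theta=\inf\{s\in[0,t]:\ z(s)\ge r(s)\}.
\]
Then $r>0$ on $[0,t)$, $r(t)=0$ and $r'=C_Nr-\rho\gamma$, and $\theta$ is a
stopping time with $\theta\le t$. If $\theta=t$, then $z<r$ on $[0,t)$, so
$z(t)=0$ by continuity. Therefore $\{\tau_c>t\}\subset\{\theta<t\}$.

Let $0<T<t$ and take $w=r^{-2}$, $S_1=0$ and $S_2=\theta\wedge T$ in
\eqref{ineq}. Since $w'+2C_Nw=2\rho\gamma\,r^{-3}$, the integrand is
\[
2\rho\gamma\,r^{-3}\,z\,(z-r),
\]
which is nonpositive before time $\theta$. As $z(\theta)\ge r(\theta)$, we
obtain
\[
\PP(\theta\le T)\le\E\,\frac{z(\theta\wedge T)^2}{r(\theta\wedge T)^2}
\le\frac{z(0)^2}{r(0)^2}.
\]
Letting $T\uparrow t$ gives \eqref{square}. Finally, \eqref{original} follows
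because $\min\{1,q^2\}\le q$ for $q\ge0$.
\end{proof}

The first assertion and \eqref{original} make up \cite[Theorem~6]{BBDR}. The
assumption $|x-x_c|_{-1}<\rho\gamma C_N^{-1}$ made there is exactly the
condition under which the bounds are nontrivial for large $t$.

\begin{Corollary}
If $\mu_1=\dots=\mu_N=0$, then $\tau_c\le|x-x_c|_{-1}/(\rho\gamma)$ a.s.
\end{Corollary}

\begin{proof}
Almost every path of $X$ is now itself a solution, so we may assume that $X$ is
deterministic. For $t>|x-x_c|_{-1}/(\rho\gamma)$ the event $\{\tau_c\le t\}$
has positive probability by \eqref{original}, hence it is certain.
\end{proof}

\begin{Remark}\label{normalization}
For $\Psi=\rho\,\mathrm{sign}+\widetilde\Psi$, Hypothesis~1 of \cite{BBDR} asks
at the origin only that $0\in\Psi(0)$, that is, $|\widetilde\Psi(0)|\le\rho$.
The proof given there uses $a\widetilde\Psi(a)\ge0$, that is,
$\widetilde\Psi(0)=0$, and this cannot simply be dropped. For
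$\widetilde\Psi(a)=a-\rho$ we have $a\in\Psi(a)$ for all $a\ge0$. So the
solution of the linear equation
\[
du=\Delta u\,dt+\sum_{k=1}^N\mu_ke_ku\,d\beta_k,\qquad u(0)=e_1,
\]
which is nonnegative by the maximum principle, solves \eqref{spde} with $x_c=0$
for every $\rho>0$. Letting $\rho\to\infty$ in the conclusion of the theorem
would give $u(t)=0$ a.s., whereas $\E u_1(t)=e^{-t}$. If
$|\widetilde\Psi(0)|<\rho$, then Hypothesis~\ref{hyp}, and hence
Theorem~\ref{main}, holds with $\rho-|\widetilde\Psi(0)|$ in place of $\rho$.
\end{Remark}

\end{document}
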